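\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\wt}{wt}

\title{Negative dependence and the most likely state\\ of the multispecies TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary law of the TASEP with $n$ species on a ring of $n$ sites has uniform marginals, but it is far from uniform on permutations. This paper shows that it is negatively orthant dependent. It follows that no permutation has probability above $n!/n^n$, the probability of the identity. This proves the remaining part of a conjecture of Lam, and identifies the most likely chambers for the reduced random walk in the affine symmetric group. The sorted word stays the most likely for arbitrary multiplicities and species-dependent rates, even coefficient by coefficient. By contrast, a conditional strengthening conjectured by Aas and Sj\"ostrand is false. Our argument adapts the queueing method of Bates and Shen for Busemann functions. The new ingredient is a count of idle sites, which takes the place of the Harris inequality when particle numbers are fixed.
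\end{abstract}

\tableofcontents

\section{Introduction}

Exclusion processes with several species arise when copies of the one-species process are driven by the same clocks. On a ring, Ferrari and Martin \cite{FM} described their stationary measures by queues in tandem. This expresses each stationary probability as a count of \emph{multiline queues}, and it has produced many exact formulas. It has been less useful for inequalities, because the multiline queues of two different states have no evident relation.

One such inequality was proposed by Lam in his study of random reduced words in affine Weyl groups. His conjecture \cite[Conjecture 1]{Lam} concerns the totally asymmetric simple exclusion process (TASEP) on permutations, and makes three assertions:
\begin{enumerate}
\item every stationary probability is an integer multiple of that of the reversed permutation;
\item for the identity, this integer is a product of binomial coefficients;
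\item no permutation is more likely than the identity.
\end{enumerate}
The first follows from \cite{FM}, and the second was proved by Aas \cite{Aas}. To our knowledge the third has remained open. It cannot be proved by sorting one pair at a time: on four sites, $1423$ has probability $5/96$, whereas $1243$ has probability $3/96$.

We derive the third assertion from a correlation inequality. The idea comes from Bates and Shen \cite{BS}, who proved negative association for Busemann increments in exponential last-passage percolation. They use the Burke property and braid relations to turn one increment into a single input of the queueing maps. They then show that raising this input moves the other increments the opposite way, and conclude with the Harris inequality. The first two steps have counterparts on the ring. The last one does not, since particle numbers are fixed and a single input cannot be resampled independently. Monotonicity alone controls only the \emph{sum} of two consecutive covariances. We separate the two by counting the sites at which the queue is idle.

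\subsection{The multispecies TASEP and Lam's random walk}

Let $\Z_n=\{1,\dots,n\}$ be a ring of sites, increasing to the right. A \emph{word} assigns a letter to each site. Fix multiplicities $m_1,\dots,m_r\ge1$ with sum $n$, and parameters $t_1,\dots,t_r>0$. Each letter $i$ changes places with its left neighbor at rate $1/t_i$, provided that the neighbor is larger. This chain has a unique stationary law $\pi$, which is invariant under rotation. The largest letter never initiates a move, so we may regard it as a vacancy and write it as $\infty$.

Let $w^{\le k}$ be the word $w$ with all letters above $k$ replaced by $\infty$. Throughout, $W$ denotes a stationary \emph{permutation} with all $t_i=1$. We use two standard facts; see \cite[Lemma 4.1]{AS} and \cite[Sections 2.1 and 4]{AL}.
\begin{itemize}
\item \emph{Projection.} The map $w\mapsto w^{\le k}$ sends stationary laws to stationary laws. For equal rates, so does every weakly increasing relabeling. In particular, $\{y:W_y\le k\}$ is a uniform $k$-subset of $\Z_n$.
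\item \emph{Reflection.} The word $(n+1-W_{n+1-y})_{y\in\Z_n}$ has the same law as $W$.
\end{itemize}

Lam's \emph{reduced random walk} moves between adjacent alcoves of the affine arrangement of type $\widetilde A_{n-1}$. Each step is uniform among those that do not recross a hyperplane. The walk eventually stays in one Weyl chamber. By \cite[Theorem 2]{Lam}, this is the chamber $C_w$ with probability $\zeta(w^{-1}w_0)$. Here $w_0$ is the longest permutation, and $\zeta$ is the stationary law of a chain on $S_n$ equivalent to the TASEP above, with the identity corresponding to $12\cdots n$ \cite{AL}.

\subsection{Main results}

Our basic inequality says that a small letter at one site makes small letters elsewhere less likely.

\begin{theorem}[Negative association]\label{thm:na}
Fix $x\in\Z_n$ and $k\in\{1,\dots,n\}$. If $F$ is a coordinate-wise non-increasing function of $(W^{\le k}_y)_{y\ne x}$, then
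\[
\E\big[\one\{W_x\le k\}\,F\big]\le \frac kn\,\E[F].
\]
\end{theorem}

\begin{remark}[Terminology]
This is weaker than negative association in the full sense of \cite{JP}. It compares one site with the others, and $F$ does not distinguish between letters above $k$. The proof gives an exact formula for the covariance (Proposition~\ref{prop:cov}).
\end{remark}

\begin{corollary}[Negative orthant dependence]\label{cor:nod}
For all $k_1,\dots,k_n\in\{1,\dots,n\}$,
\[
\PP\Big(\bigcap_{x}\{W_x\le k_x\}\Big)\le\prod_{x}\PP(W_x\le k_x)
\quad\text{and}\quad
\PP\Big(\bigcap_{x}\{W_x\ge k_x\}\Big)\le\prod_{x}\PP(W_x\ge k_x).
\]
\end{corollary}

If $w$ is a permutation, then $W_x\le w_x$ for all $x$ forces $W=w$. So the corollary bounds the probability of every single state.

\begin{corollary}[Lam's conjecture]\label{cor:lam}
Every permutation $w$ satisfies
\[
\PP(W=w)\le \frac{n!}{n^n},
\]
with equality exactly when $w$ is a rotation of $12\cdots n$. Consequently $\zeta$ is maximized at the identity. The reduced random walk has exactly $n$ most likely chambers, one of which is $C_{w_0}$.
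\end{corollary}

Maximality extends to the species-dependent rates introduced by Lam and Williams \cite{LW}. There $\pi(w)$ is proportional to a polynomial $[w]$ in the $t_i$, which we recall in Section~\ref{sec:burke}. Write $P\preceq Q$ if $Q-P$ has non-negative coefficients.

\begin{theorem}[Arbitrary rates and multiplicities]\label{thm:rates}
Let $r\ge3$, and let $w^\ast=1^{m_1}2^{m_2}\cdots r^{m_r}$ be the sorted word. Then $[w]\preceq[w^\ast]$ for every word $w$ with the same multiplicities, and $[w]\ne[w^\ast]$ unless $w$ is a rotation of $w^\ast$. Hence, for all positive rates, the most likely states are exactly the rotations of $w^\ast$.
\end{theorem}

Aas and Sj\"ostrand \cite[Section 8]{AS} conjectured a conditional form of Corollary~\ref{cor:lam}. Reveal the position of each of the $k$ smallest letters of $W$. Their conjecture says that the most likely completion places the other letters in cyclically ascending order, and that the least likely one places them in cyclically descending order. For $k=0$, the first half is Corollary~\ref{cor:lam}. In general it fails.

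\begin{theorem}[Failure of the conditional version]\label{thm:as}
Let $n$ be sufficiently large, and consider permutations of the form
\[
(1,\,2,\,\dots,\,n-8,\ \ast,\ n-6,\ \ast,\ n-7,\ n-5,\ \ast,\ \ast,\ \ast).
\]
Filling the stars with $n-3,\,n-2,\,n-4,\,n-1,\,n$, in this order, gives a state strictly more likely than each of the five cyclically ascending completions.
\end{theorem}

We do not decide the half of their conjecture that concerns the least likely completion.

\subsection{Related literature}

The closest earlier results are identities. Aas \cite{Aas} computed the probability of a sorted word for equal rates. For product formulas with unequal rates, see Aas and Sj\"ostrand \cite{AS} and Cantini \cite{Can}. The value of $[w^\ast]$ reappears in our proof, but what is new is the comparison with all other words.

Ayyer and Linusson \cite{AL} proved Lam's other conjecture, on the direction of the walk, by computing two-point correlations. They also computed most three-point correlations, and found that sufficiently separated letters at nearby sites are independent. Similar formulas on $\Z$ are due to Amir, Angel and Valk\'o \cite{AAV}. We need a few facts of these two kinds as tools, and we prove them in Corollary~\ref{cor:ind} and Appendix~\ref{app}.

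Negative association is known for the symmetric one-species exclusion process started from a product measure \cite{BBL}. That proof uses stable polynomials and does not apply here. Our model is instead the argument of \cite{BS}. The braid relations used there have a ring version, due to Aas, Grinberg and Scrimshaw \cite{AGS}, which allows the rows of a multiline queue to be reordered. We need only one form of this freedom: a row of any sufficiently large size may be placed last. That form already follows from \cite{FM} and projection.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} introduces the queueing map, its monotonicity, and the Burke property. Section~\ref{sec:queue} analyzes one queue through its idle sites. The main results are deduced in Section~\ref{sec:proofs}, apart from a three-site calculation given in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

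The first two subsections are deterministic. Stationarity enters in Section~\ref{sec:burke}.

\subsection{The queueing map}

Let $v$ be a word with $m$ finite letters, which we call \emph{customers}. Let $S\subset\Z_n$ be a set of \emph{service sites} with $|S|\ge m$. The customers move one at a time, in increasing order of their letters, with ties broken in a fixed way. A customer starting at $y$ visits $y,y+1,\dots$ and stops at the first site of $S$ that is not yet taken. We define:
\begin{itemize}
\item the \emph{output} $D(v,S)$, the word formed by the stopped customers, with $\infty$ elsewhere;
\item the set $Z(v,S)$ of \emph{idle} sites, those visited by no customer;
\item the weight $\wt(v,S)$, which has one factor $t_i$ for each visited site outside $S$, where $i$ is the letter of the first visitor.
\end{itemize}
For example, $v=(2,1,\infty,\infty,3,\infty)$ and $S=\{2,3,5,6\}$ give the output $(\infty,1,2,\infty,3,\infty)$, the idle set $\{4,6\}$, and the weight $t_2$. The \emph{support} of a word is the set of sites holding a customer.

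\begin{lemma}[Idle sites are free]\label{lem:idle}
Every unused site of $S$ is idle. Adding idle sites to $S$, or removing them from $S$, changes no customer's route. Consequently, for fixed $v$, every $S$ is uniquely of the form $U\cup Y$ with $|U|=m$ and $Y\subset Z(v,U)$. The sets $S$ and $U$ have the same output, idle set and weight, and $U$ is the support of the output.
\end{lemma}

\begin{proof}
The first customer to visit a service site stops there, so an unused one is never visited. A route depends only on the status of the sites along it, which gives the second claim by induction on the customers. For existence of the decomposition, remove the unused sites from $S$. For uniqueness, note that in any such decomposition $U$ is the support of $D(v,S)$.
\end{proof}

\subsection{Monotonicity of the queueing map}

Write $S+x$ for $S\cup\{x\}$. The next lemma plays the role of the monotonicity in \cite{BS}. Its coupling appears in \cite[Lemma 5.2]{AS}.

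\begin{lemma}[Adding one service]\label{lem:mono}
Let $|S|\ge m$ and $x\notin S$.
\begin{enumerate}
\item[\textup{(i)}] $Z(v,S)\subset Z(v,S+x)$. The site $x$ is used under $S+x$ if and only if it is visited under $S$.
\item[\textup{(ii)}] $D(v,S+x)_y\ge D(v,S)_y$ for every $y\ne x$.
\item[\textup{(iii)}] If $y\in Z(v,S)$, then $D(v,S+x)$ and $D(v,S)$ agree on the arc $y,y+1,\dots,x-1$. When $y=x$, this arc is the whole ring.
\end{enumerate}
\end{lemma}

\begin{proof}
Run both queues with the same order of customers. We claim that after $j$ customers, the free service sites under $S+x$ are those under $S$ together with one extra site $e_j$. Initially $e_0=x$. Suppose that the next customer stops at $z$ under $S$. If it passes $e_j$ on the way, then under $S+x$ it stops at $e_j$, and $e_{j+1}=z$. Otherwise it stops at $z$ in both queues, and $e_{j+1}=e_j$. This proves the claim.

Thus each route under $S+x$ is an initial part of the route under $S$, and the routes agree until some customer reaches $x$. This gives (i).

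After any number of customers, each site other than $x$ that is taken under $S+x$ is also taken under $S$. Applying this just after the last customer with letter at most $i$, for each $i$, gives (ii).

Finally, the outputs can differ only at the sites $e_j$. The extra site moves rightward from $x$, and only through sites visited under $S$. If $y\neq x$, it therefore never reaches $y$. If $y=x$, no route changes. This gives (iii).
\end{proof}

\subsection{Burke property}\label{sec:burke}

Let $u$ be a word whose finite letters $1,\dots,k-1$ have multiplicities $m_1,\dots,m_{k-1}$. Let $U$ be its support and $m=|U|$. Let $\bt$ be the list containing $m_i$ copies of $t_i$ for each $i<k$. For a set $A\subset U^c$ of size $d\ge1$, let $u+A$ be the word obtained by writing the letter $k$ on $A$. The \emph{multiline queue weights} are defined by $[\infty\cdots\infty]=1$ and
\begin{equation}\label{eq:rec}
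[u+A]=\sum_{v:\ D(v,U\cup A)=u}[v]\,\wt(v,U\cup A)\,t_k^{|Z(v,U\cup A)|-d}.
\end{equation}
Let $h_j$ denote the complete homogeneous symmetric polynomial of degree $j$.

Part (a) below is due to Ferrari and Martin \cite{FM} for equal rates. For general rates it was conjectured by Ayyer and Linusson \cite{AL14} and proved by Arita and Mallick \cite{AM}. We quote both parts from \cite[Theorem 3.1 and Lemma 7.1]{AS}.

\begin{proposition}[Multiline queue representation]\label{prop:mlq}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] Among words with given multiplicities, $\pi(w)$ is proportional to $[w]$.
\item[\textup{(b)}] For every $v$ with the same multiplicities as $u$,
\[
\sum_{|S|=m+d}\wt(v,S)\,t_k^{|Z(v,S)|-d}=h_{n-m-d}(\bt,\underbrace{t_k,\dots,t_k}_{d+1}).
\]
\end{enumerate}
\end{proposition}

By (b), adding the letter $k$ multiplies the total weight by the polynomial on the right. Together with (a) and projection, this gives the polynomial identity
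\begin{equation}\label{eq:burke}
\sum_{A\subset U^c,\ |A|=d}[u+A]=[u]\,h_{n-m-d}(\bt,\underbrace{t_k,\dots,t_k}_{d+1}).
\end{equation}
For equal rates we use the following form, in which the set of letters at most $j$ becomes an input of the queue.

\begin{corollary}[Burke property]\label{cor:burke}
Let $1\le m\le j\le n$. Let $V$ have the law of $W^{\le m}$, and let $S$ be an independent uniform $j$-subset of $\Z_n$. Then
\[
\big(D(V,S),\,S\big)\overset{\mathrm d}{=}\big(W^{\le m},\,\{y:W_y\le j\}\big).
\]
\end{corollary}

\begin{proof}
Suppose that $j>m$, and write the letter $m+1$ on the unused sites of $S$. By \eqref{eq:rec} with all $t_i=1$ and Proposition~\ref{prop:mlq}(a), the resulting word is stationary. By projection, it has the law of $W$ with the letters $m+1,\dots,j$ merged and the larger letters erased. This argument also applies when $m=0$.

If $j=m$, apply the previous case to the customers $1,\dots,m-1$. They are unaffected by customer $m$, who takes the only remaining site of $S$.
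\end{proof}

\section{Results for a single queue}\label{sec:queue}

\subsection{A covariance formula}

Take all $t_i=1$. Fix $1\le m\le n-1$, a site $x$, and any real function $F$ on words in which each of $1,\dots,m$ appears once and all other letters are $\infty$. Let $V$ have the law of $W^{\le m}$. For $m\le j\le n$, put
\[
c_j=-\binom nj\Cov\big(\one\{W_x\le j\},\,F(W^{\le m})\big).
\]
For $S\not\ni x$ with $|S|\ge m$, and for $\ell\ge0$, put
\[
\Delta(v,S)=F(D(v,S))-F(D(v,S+x)),\qquad
N_\ell=\sum_{U\not\ni x,\ |U|=m}\E\big[\Delta(V,U)\,\one\{|Z(V,U)|=\ell\}\big].
\]

\begin{proposition}[Covariances in terms of idle sites]\label{prop:cov}
We have
\begin{equation}\label{eq:cov}
c_m=N_0\qquad\text{and}\qquad c_{m+d}=\sum_{\ell\ge d}\binom{\ell-1}{d-1}N_\ell\quad\text{for }1\le d\le n-m.
\end{equation}
\end{proposition}

\begin{proof}
Let $p=\E F(V)$. For each $j\ge m$, Corollary~\ref{cor:burke} gives
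\[
\sum_{|S|=j,\ S\ni x}\E F(D(V,S))=\binom{n-1}{j-1}p-c_j,\qquad
\sum_{|S|=j,\ S\not\ni x}\E F(D(V,S))=\binom{n-1}{j}p+c_j.
\]
Subtract the first identity for $j+1$ from the second for $j$. The terms containing $p$ cancel, and we obtain
\begin{equation}\label{eq:pair}
c_j+c_{j+1}=\sum_{|S|=j,\ S\not\ni x}\E\,\Delta(V,S),\qquad m\le j\le n-1.
\end{equation}

Fix $v$, and write $S=U\cup Y$ as in Lemma~\ref{lem:idle}. If $x\in Z(v,U)$, then $\Delta(v,S)=\Delta(v,U)=0$. Otherwise every subset $Y$ of $Z(v,U)$ avoids $x$. By Lemma~\ref{lem:mono}(i), such a set $Y$ is also idle under $U+x$, so $\Delta(v,U\cup Y)=\Delta(v,U)$. Counting the choices of $Y$ turns \eqref{eq:pair} into
\begin{equation}\label{eq:pair2}
c_{m+d}+c_{m+d+1}=\sum_{\ell\ge0}\binom{\ell}{d}N_\ell,\qquad 0\le d\le n-m-1.
\end{equation}

If $|Z(v,U)|\ge n-m$, then every site outside $U$ is idle, including $x$. Hence $N_\ell=0$ for $\ell\ge n-m$. Since $c_n=0$, formula \eqref{eq:cov} holds for $d=n-m$. It follows for all $d\ge1$ by downward induction, using \eqref{eq:pair2} and $\binom\ell d-\binom{\ell-1}{d}=\binom{\ell-1}{d-1}$. Finally, \eqref{eq:pair2} with $d=0$ gives
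\[
c_m=\sum_{\ell\ge0}N_\ell-\sum_{\ell\ge1}N_\ell=N_0. \qedhere
\]
\end{proof}

The formula also shows when the covariance vanishes.

\begin{corollary}[Independence of the next site]\label{cor:ind}
Let $1\le i<n$ and $1\le m<j\le n$. Let $E$ be an event determined by $W^{\le m}_1,\dots,W^{\le m}_i$, on which $W_2,\dots,W_i$ are all at most $m$. Then $E$ is independent of $\{W_{i+1}\le j\}$.
\end{corollary}

\begin{proof}
Take $x=i+1$ and $F=\one_E$. Suppose that $\Delta(v,U)\ne0$. Then one of the two outputs lies in $E$, so by Lemma~\ref{lem:mono}(i) the sites $2,\dots,i$ are visited under $U$. Any idle site $y$ must therefore lie on the arc $i+1,\dots,n,1$. By Lemma~\ref{lem:mono}(iii), the two outputs would then agree on $1,\dots,i$, contradicting $\Delta(v,U)\ne0$. So there is no idle site. Hence $N_\ell=0$ for $\ell\ge1$, and \eqref{eq:cov} gives $c_j=0$.
\end{proof}

\subsection{The number of idle sites}

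We return to general rates and to the notation $u,U,m,\bt,A,d$ of Section~\ref{sec:burke}. By Lemma~\ref{lem:idle}, the recursion \eqref{eq:rec} can be written as
\begin{equation}\label{eq:rec2}
[u+A]=\sum_{v:\ D(v,U)=u}[v]\,\wt(v,U)\,t_k^{|Z(v,U)|-d}\,\one\{A\subset Z(v,U)\}.
\end{equation}
The location of the idle sites depends on $u$ in a complicated way. Their number does not.

\begin{lemma}[Law of the idle count]\label{lem:count}
For $1\le\ell\le n-m$,
\[
\sum_{v:\ D(v,U)=u,\ |Z(v,U)|=\ell}[v]\,\wt(v,U)=[u]\,h_{n-m-\ell}(\bt).
\]
\end{lemma}

\begin{proof}
Sum \eqref{eq:rec2} over all $A$ of size $d=\ell$, and apply \eqref{eq:burke}. Then set $t_k=0$. This variable does not occur in $[u]$, $[v]$ or $\wt(v,U)$, so exactly the terms with $|Z(v,U)|=\ell$ remain.
\end{proof}

\begin{proposition}[Bound for one new species]\label{prop:step}
For every $u$ and $A$,
\begin{equation}\label{eq:step}
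[u+A]\preceq[u]\,h_{n-m-d}(\bt,t_k).
\end{equation}
If $m=0$, this is an equality. If $m\ge1$ and $d<n-m$, equality holds if and only if $U$ is an arc and $A$ consists of the $d$ sites immediately to its right.
\end{proposition}

\begin{proof}
In \eqref{eq:rec2}, replace the condition $A\subset Z(v,U)$ by the weaker condition $|Z(v,U)|\ge d$. By Lemma~\ref{lem:count}, the sum becomes
\[
[u]\sum_{\ell\ge d}h_{n-m-\ell}(\bt)\,t_k^{\ell-d}=[u]\,h_{n-m-d}(\bt,t_k).
\]
This proves \eqref{eq:step}. Every $[v]$ is nonzero, since the TASEP is irreducible. So equality holds exactly when the two conditions agree for all $v$ with $D(v,U)=u$. When $m=0$ they do, because every site is idle.

Now let $m\ge1$ and $d<n-m$. Call a maximal arc of $U^c$ a \emph{gap}. A customer who visits a site of a gap also visits all later sites of that gap. Hence the idle sites form an initial part of each gap. If there is only one gap and $A$ is an initial part of it, the two conditions therefore agree.

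In every other case we can choose $y\in A$ and $z\in U^c\setminus A$ with two properties: $y$ is the last site of $A$ in its gap, and $z$ lies in another gap or precedes $y$ in the same gap. Let $y^+$ be the first site of $U$ after $y$. Form $v$ from $u$ by moving the customer at $y^+$ back to $y$. Then $D(v,U)=u$, and the only visited sites outside $U$ are $y,\dots,y^+-1$. The idle set contains $z$ and $A\setminus\{y\}$, but not $y$. It has at least $d$ elements and does not contain $A$, so \eqref{eq:step} is not an equality.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\subsection{Proofs of Theorem \ref{thm:na} and Theorem \ref{thm:rates}}

\begin{proof}[Proof of Theorem \ref{thm:na}]
The case $k=n$ is trivial. Otherwise apply Proposition~\ref{prop:cov} with $m=k$. The function $F$ ignores site $x$ and is non-increasing in the other coordinates. So Lemma~\ref{lem:mono}(ii) gives $\Delta\ge0$, and hence $c_k=N_0\ge0$.
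\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Identify the letter $r$ with $\infty$, and build $w$ by adding the species $k=1,\dots,r-1$ in turn. Let $\bt_k$ list $m_i$ copies of $t_i$ for each $i<k$. Proposition~\ref{prop:step} gives
\[
[w]\preceq\prod_{k=1}^{r-1}h_{n-m_1-\dots-m_k}(\bt_k,t_k).
\]
All the polynomials involved are nonzero and have non-negative coefficients. So equality holds if and only if it holds at every step. The first step is always an equality. Equality at the steps $2,\dots,r-1$ means that the letters $1$ form an arc, and that each later species forms the arc immediately following the earlier ones. This says that $w$ is a rotation of $w^\ast$.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:nod}]
We prove the first inequality for the intersection over any set $I$ of sites, by induction on $|I|$. Choose $x\in I$ with $k_x$ maximal. Then
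\[
F=\prod_{y\in I\setminus\{x\}}\one\{W_y\le k_y\}
\]
is a non-increasing function of $(W_y^{\le k_x})_{y\ne x}$. Theorem~\ref{thm:na} splits off the factor $\PP(W_x\le k_x)$, which completes the induction. The second inequality follows by reflection.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lam}]
Both $W$ and $w$ have letter sum $n(n+1)/2$. Hence Corollary~\ref{cor:nod} gives
\[
\PP(W=w)=\PP\Big(\bigcap_x\{W_x\le w_x\}\Big)\le\prod_x\frac{w_x}{n}=\frac{n!}{n^n}.
\]
Next, suppose that $w_1,\dots,w_{k-1}$ is a permutation of $1,\dots,k-1$. Corollary~\ref{cor:ind}, with $i=m=k-1$ and $j=k$, gives
\begin{equation}\label{eq:append}
\PP(W_1=w_1,\dots,W_{k-1}=w_{k-1},\,W_k=k)=\frac kn\,\PP(W_1=w_1,\dots,W_{k-1}=w_{k-1}).
\end{equation}
Iterating recovers the value $n!/n^n$ found by Aas for the identity. By Theorem~\ref{thm:rates}, only rotations of the identity attain it; for $n\le2$ there are no other permutations. The statement about chambers now follows from \cite[Theorem 2]{Lam}.
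\end{proof}

\subsection{Proof of Theorem \ref{thm:as}}

Reflection preserves cyclically ascending order. It turns the permutations in the theorem into
\[
w=(s_1,s_2,s_3,\,6,\,8,\,a,\,7,\,b,\,9,10,\dots,n),
\]
where $(s_1,s_2,s_3,a,b)$ is a permutation of $1,\dots,5$. The distinguished completion becomes $(1,2,5,3,4)$. We must show that it is more likely than each rotation of $(1,2,3,4,5)$.

Let $V$ have the law of $W^{\le7}$. By \eqref{eq:append} and Corollary~\ref{cor:burke},
\[
\PP(W=w)=K_n\,\PP\big(D(V,\{1,\dots,8\})=w^{\le7}\big),\qquad K_n=\binom n8^{-1}\prod_{k=9}^n\frac kn.
\]
Define the events
\[
B=\{(V_6,V_7,V_8)=(a,7,b)\},\qquad B'=B\cap\{V_y\ne\infty\text{ for some }1\le y\le5\}.
\]
If the output is $w^{\le7}$, then site $5$ is unused and hence idle. The customers who stop at $6,7,8$ must then start at those same sites, so $B$ occurs. Conversely, on $B\setminus B'$ the other four customers start in $\{9,\dots,n\}$, and they fill the sites $1,\dots,4$ in increasing order. Therefore
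\begin{equation}\label{eq:reduce}
\big|K_n^{-1}\PP(W=w)-\one\{s_1<s_2<s_3\}\,\PP(B)\big|\le\PP(B').
\end{equation}

To bound $\PP(B')$, fix $1\le y\le5$ and apply Corollary~\ref{cor:burke} with $m=6$ and $j=7$ to the event
\[
\{W_y\le7,\ (W_6,W_7,W_8)=(a,7,b)\}.
\]
The service set must contain $y,6,7,8$, which has probability $O(n^{-4})$. Site $7$ is unused and hence idle, so customer $b$ must start at site $8$. This independent event has probability $1/n$. Thus $\PP(B')=O(n^{-5})$.

It remains to evaluate $\PP(B)$. For $0\le a\le k\le5$ with $k\geq1$, Lemma~\ref{lem:three} below shows that
\begin{equation}\label{eq:f}
f(a,k):=\lim_{n\to\infty}n^4\,\PP(W_1\le a,\ W_2=7,\ W_3\le k)=
\begin{cases}ak(13-k)&\text{if }a<k,\\ k(k-1)(14-k)&\text{if }a=k.\end{cases}
\end{equation}
When $a=b-1$, inclusion--exclusion gives
\[
\lim_{n\to\infty} n^4\,\PP(B)=f(b-1,b)-f(b-2,b)-f(b-1,b-1)+f(b-2,b-1).
\]
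This equals $22$, $30$ and $28$ for $b=2$, $4$ and $5$, respectively. When $(a,b)=(5,1)$, we have
\[
\limsup_{n\to\infty} n^4\,\PP(B)\le f(5,5)-f(4,5)=20.
\]
By \eqref{eq:reduce}, the limit points of $n^4K_n^{-1}\PP(W=w)$ are therefore as follows.
\[
\begin{array}{c|c|ccccc}
(s_1,s_2,s_3,a,b)&12534&12345&23451&34512&45123&51234\\\hline
\text{limit}&30&28&\le20&22&0&0
\end{array}
\]
The first completion beats the other five for all large $n$. \qed

\appendix
\section{Technical calculations}\label{app}

\subsection{A three-site probability}

Closed formulas for probabilities of this kind were first found in \cite[Section 7]{AL}. We give a short derivation of the ones used above.

\begin{lemma}[A large letter between two small ones]\label{lem:three}
The limit \eqref{eq:f} holds.
\end{lemma}

\begin{proof}
The case $a=0$ is trivial, so let $1\le a\le k\le5$. Put
\[
P=\PP(W_1\le a,\ W_2\le k),\qquad X_j=\PP(W_1\le a,\ k<W_2\le j,\ W_3\le k),\qquad X=X_n.
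\]
We first show that
\begin{equation}\label{eq:X}
X-X_j=\frac{n-j}{j+1}\,X_{j+1}+\frac{n-j}{n}\,P,\qquad k<j<n.
\end{equation}
Let $V$ have the law of $W^{\le k}$. By Corollary~\ref{cor:burke},
\[
\binom nj(X-X_j)=\sum_{|S|=j,\ S\not\ni2}\PP\big(D(V,S)_1\le a,\ D(V,S)_3\le k\big).
\]
We split the right side according to whether site $2$ is idle.

If it is idle, add it to $S$. By Lemma~\ref{lem:idle} and Corollary~\ref{cor:burke}, this part equals $\binom n{j+1}X_{j+1}$.

For the other part, only sets $S\ni3$ contribute. Write $S=T\setminus\{2\}$, where $T\supset\{2,3\}$ has size $j+1$. For each input $v$, we claim that the following are equivalent:
\begin{enumerate}
\item[(A)] $D(v,T\setminus\{2\})_1\le a$, and site $2$ is visited under $T\setminus\{2\}$, so that site $3$ is used;
\item[(B)] $D(v,T)_1\le a$ and $D(v,T)_2\le k$;
\item[(C)] $D(v,T\setminus\{3\})_1\le a$ and $D(v,T\setminus\{3\})_2\le k$.
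\end{enumerate}
Since $j>k$, both $T\setminus\{2\}$ and $T\setminus\{3\}$ contain an unused site, which is idle. By Lemma~\ref{lem:mono}(iii), the outputs for $T\setminus\{2\}$ and $T$ agree at site $1$. Together with Lemma~\ref{lem:mono}(i), this shows that (A) and (B) are equivalent. Now let $y$ be an unused site of $T\setminus\{3\}$. If $y=2$, then (B) and (C) both fail. Otherwise Lemma~\ref{lem:mono}(iii) shows that the outputs for $T\setminus\{3\}$ and $T$ agree at sites $1$ and $2$. So (B) and (C) are equivalent.

Summing the probability of (C) over $T$ gives $\binom nj\PP(W_1\le a,\,W_2\le k,\,W_3>j)$. By Corollary~\ref{cor:ind}, this equals $\binom nj\frac{n-j}{n}P$. This proves \eqref{eq:X}.

Starting from $X_n=X$, downward induction in \eqref{eq:X} gives
\[
X_j=\frac jn\,X-\frac{j(n-j)}{n(n-1)}\,P,\qquad k<j\le n.
\]
Since $k<6$, we conclude that
\begin{equation}\label{eq:three}
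\PP(W_1\le a,\ W_2=7,\ W_3\le k)=X_7-X_6=\frac Xn-\frac{n-13}{n(n-1)}\,P.
\end{equation}

Suppose that $a<k$. Corollary~\ref{cor:ind} gives $P=ak/n^2$. Its reflected form, applied with $i=2$, $m=n-k$ and $j=n-a$, shows that $\{W_1\le a\}$ is independent of $\{W_2>k,\,W_3\le k\}$. Hence
\[
X=\frac an\cdot\frac{k(n-k)}{n(n-1)},
\]
and \eqref{eq:three} equals $ak(13-k)/(n^3(n-1))$.

Suppose that $a=k$. Since $\{y:W_y\le k\}$ is a uniform $k$-subset,
\[
P=\frac{k(k-1)}{n(n-1)},\qquad X=\frac{n-k}{n-2}\,P.
\]
Then \eqref{eq:three} equals $k(k-1)(14-k)\,n^{-4}+O(n^{-5})$.
\end{proof}

\end{document}
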